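\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cU{\mathcal{U}}
\newcommand\Add{\operatorname{Add}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\ind{\operatorname{ind}}
\newcommand\spa{\operatorname{span}}
\newcommand\RE{\operatorname{Re}}
\newcommand\IM{\operatorname{Im}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}

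\begin{document}
\title[Product systems arising from sum systems]
{Classification of the product systems arising from sum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every isomorphism between product systems arising from sum systems is composed of Weyl operators and the second quantization of a symplectic map. Hence two sum systems give isomorphic product systems if and only if their symplectic doubles are isomorphic. This classifies the generalized CCR flows up to cocycle conjugacy. For finite index, the condition means that one sum system is obtained from the other by dualizing a direct summand; for infinite index this description fails. We also determine the gauge groups, the tensor factors and the product subsystems. Izumi's theorem that type II does not occur is the case of a one-dimensional subsystem.
\end{abstract}

\maketitle

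\section{Introduction}

By the work of W. Arveson \cite{Arv1}, \cite{Arv3}, classifying $E_0$-semigroups up to cocycle conjugacy amounts to classifying product systems of Hilbert spaces. For those of type I, which are generated by their units, he found a complete invariant and computed the gauge group. Much less is known for those of type III, which have no unit. The first example is due to R. Powers \cite{Po}, and B. Tsirelson \cite{T} obtained uncountably many from off-white noises. We refer to \cite{I2} for a survey, and to \cite{IS2} and \cite{F} for other constructions.

B. V. R. Bhat and R. Srinivasan \cite{BS} isolated the linear structure behind Tsirelson's examples and called it a sum system. Second quantization turns a sum system $G$ into a product system $H(G)$, and they proved that $H(G)$ is not of type II if $G$ is divisible. The corresponding $E_0$-semigroups are the generalized CCR flows of M. Izumi and Srinivasan \cite{IS}. Izumi \cite{I} then proved that divisibility is automatic under the axioms of \cite{IS}. He also showed that $H(G)$ is of type I only if $G$ is isomorphic to a shift sum system. Thus $H(G)$ is completely understood when it has a unit.

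In the type III case, the invariants of \cite{T}, \cite{BS} and \cite{IS} separate uncountably many examples. On the other hand, Izumi observed that $G$ and its dual $\hat G$ always give the same product system, although they need not be isomorphic \cite[Remark 4.5]{I}. To our knowledge it has not been determined when $H(G)$ and $H(G')$ are isomorphic, nor even whether the index of $G$ is an invariant of $H(G)$.

Our main result is that every isomorphism from $H(G)$ to $H(G')$ carries Weyl operators to multiples of Weyl operators (Theorem \ref{rigidity}). It follows that, with no assumption on the type or the index,
$$H(G)\cong H(G')\iff G\oplus\hat G\cong G'\oplus\hat G'\ \text{ as symplectic sum systems}.$$
In particular the index is an invariant, and the gauge group can be computed. We work with a larger class of product systems, which we call Gaussian. It contains those of all $E_0$-semigroups induced by symplectic $C_0$-semigroups in a Fock representation. We prove that this class is closed under taking tensor factors, and that every subsystem is a tensor factor with a type I complement (Theorems \ref{factor} and \ref{subsystem}). Izumi's dichotomy is the case of the subsystem spanned by a unit.

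When $G$ has finite index, $H(G)\cong H(G')$ holds exactly when $G'$ is obtained by dualizing a direct summand of $G$ (Theorem \ref{finite}). In that case $H(G)$ also has a unique prime factorization. Theorem \ref{counter} shows that the description by dualizing fails for infinite index, so the symplectic formulation is needed in general.

The proof recovers the Weyl operators from the product system alone. Cut an interval into $n$ equal pieces, and consider limits of tensor products of $n$ unitaries, each at distance $O(n^{-3/8})$ from the identity in norm. Double commutators of such limits are trivial because $n\cdot n^{-9/8}\to0$. A quantitative form of divisibility shows that a dense set of Weyl operators consists of such limits, and irreducibility then forces every such limit to be a multiple of a Weyl operator. This power counting is familiar from quantum central limit theorems (see \cite{GVV}). The use of addits and their Weyl operators goes back to \cite{BS}.

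\section{Preliminaries and notation}

All Hilbert spaces are separable, and inner products are linear in the first variable. We write $\|\cdot\|_p$ for the Schatten norms, and $A\equiv B$ if $A-B$ is a Hilbert--Schmidt operator. An \emph{equivalence operator} is a bounded invertible operator $A$ between real Hilbert spaces with $A^*A\equiv I$. This class is closed under products, inverses, adjoints and finite direct sums. The restriction of an equivalence operator to a closed subspace is an equivalence operator onto its image.

\subsection{Product systems}
A product system $H$ is a Borel field $\{H_t\}_{t>0}$ of non-zero complex Hilbert spaces, with an associative Borel family of unitaries $H_s\otimes H_t\to H_{s+t}$. We treat these unitaries as identifications. An isomorphism is a family of unitaries $U_t:H_t\to H'_t$ with $U_{s+t}=U_s\otimes U_t$. Requiring it to be Borel does not change the isomorphism classes \cite{L}. The gauge group $\Aut(H)$ is the group of Borel automorphisms.

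A subsystem is a Borel field of non-zero closed subspaces $F_t\subset H_t$ with $F_{s+t}=F_s\otimes F_t$. A unit is a non-zero Borel section with $u_{s+t}=u_s\otimes u_t$. The system is of type I if products of units are total in each $H_t$, of type III if it has no unit, and of type II otherwise. We count the trivial system $H_t=\C$ as being of type I.

The following lemma takes care of phases. The case $n=2$ of (2) is due to Arveson (see \cite{Arv3}).

\begin{lemma}\label{Borel}
\begin{itemize}
\item[(1)] Let $\{a_i(y)\}_i$ and $\{a'_i(y)\}_i$ be sequences of Borel fields of unitaries over a standard Borel space. Suppose that for each $y$ they are irreducible and unitarily equivalent. Then the equivalence is implemented by a Borel field of unitaries.
\item[(2)] For $n\geq2$, every $\T$-valued Borel $n$-cocycle of the semigroup $(0,\infty)$ is the coboundary of a Borel cochain.
\end{itemize}
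\end{lemma}

\begin{proof}
(1) The intertwining unitary is unique up to a phase. Fix Borel orthonormal bases and an enumeration of the matrix entries, and make the first non-zero entry positive. The resulting map has a Borel graph, so it is Borel.

(2) Given a cocycle $\omega$, put $\tilde\omega(t_0,\dots,t_n)=\omega(t_1-t_0,\dots,t_n-t_{n-1})$ for $t_0<\dots<t_n$. Extend it to an alternating function on $\R^{n+1}$, equal to $1$ when two entries coincide. This is a homogeneous Borel cocycle of the group $\R$.

By \cite{W} (see also \cite{AM}), the Borel cohomology of $\R$ with coefficients in $\Z$ is that of its contractible classifying space. With coefficients in $\R$ it is the continuous cohomology, which vanishes in degrees at least $2$. The long exact sequence gives $H^n(\R,\T)=0$ for $n\geq2$. Hence $\tilde\omega$ is a coboundary, and we restrict to increasing tuples.
\end{proof}

\subsection{Phase spaces}
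A \emph{phase space} is a real Hilbert space $X$ with a skew form $\sigma(f,g)=\inpr{Df}{g}$, where $D$ is an equivalence operator. Then $|D|\equiv I$, and $X$ is a complex Hilbert space with complex structure $-D|D|^{-1}$ and inner product $\inpr{|D|f}{g}+i\sigma(f,g)$. A \emph{Fock representation} of $X$ is a family $\{W(f)\}_{f\in X}$ unitarily equivalent to the Weyl operators on the symmetric Fock space of this complex space. It is irreducible and strongly continuous, and there is a unit vector $\Omega$ such that
$$W(f)W(g)=e^{i\sigma(f,g)}W(f+g),\qquad \inpr{W(f)\Omega}{\Omega}=e^{-q(f)/2},$$
where $q(f)=\inpr{|D|f}{f}$. In particular, $W(f)$ is a scalar only for $f=0$.

\begin{theorem}[Shale \cite{Sh}]\label{Shale}
Let $W$ and $W'$ be Fock representations of phase spaces $X$ and $X'$, and let $R:X\to X'$ be a bounded invertible operator preserving the skew forms. There is a unitary $U$ with $UW(f)U^*=W'(Rf)$ for all $f$ if and only if $R$ is an equivalence operator.
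\end{theorem}

\begin{lemma}\label{split}
Let $W$ be a Fock representation of $X$ on $\cH_1\otimes\cH_2$. Assume that $X=X_1+X_2$ with closed subspaces $X_i$, and that $W(f_1)=W_1(f_1)\otimes I$ and $W(f_2)=I\otimes W_2(f_2)$ for $f_i\in X_i$. Then the sum map $A:X_1\oplus X_2\to X$ is an equivalence operator, each $X_i$ is a phase space, and $W_i$ is a Fock representation of it.
\end{lemma}

\begin{proof}
The assumption gives $X_1\cap X_2=\{0\}$ and $\sigma(X_1,X_2)=0$. Each $W_i$ is irreducible because $W$ is. The automorphism $W(f)\mapsto W(-f)$ of $\B(\cH_1\otimes\cH_2)$ preserves $W(X_1)''=\B(\cH_1)\otimes I$, and its restriction to this algebra is inner. Hence the map $\theta(f_1+f_2)=-f_1+f_2$ is implemented by a unitary, and $\theta^*\theta\equiv I$ by Theorem \ref{Shale}. Since $\inpr{(\theta^*\theta-I)f_1}{f_2}=-2\inpr{f_1}{f_2}$, we get $A^*A\equiv I$.

The equivalence operator $A^*DA$ is block diagonal, so each $X_i$ is a phase space. Let $W_i^0$ be a Fock representation of $X_i$. By Theorem \ref{Shale}, $W_1\otimes W_2=W\circ A$ is equivalent to $W^0_1\otimes W^0_2$. Thus the irreducible representations $W_i$ and $W_i^0$ have equivalent multiples, and they are equivalent.
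\end{proof}

\subsection{Sum systems}

\begin{definition}
A \emph{sum system} is a real vector space $G$, which is an increasing union of Hilbert spaces $G_t$, $t>0$, together with a semigroup $\{S_t\}_{t\geq0}$ of linear maps of $G$, such that:
\begin{itemize}
\item[(1)] The map $B_{s,t}(x\oplus y)=x+S_sy$ is an equivalence operator from $G_s\oplus G_t$ onto $G_{s+t}$.
\item[(2)] For $x\in G_t$ and $r>0$, the map $[0,r]\ni s\mapsto S_sx\in G_{r+t}$ is continuous.
\end{itemize}
A \emph{local map} $R:G\to G'$ is a linear map which intertwines the semigroups and restricts to bounded operators $R_t:G_t\to G'_t$. It is an \emph{isomorphism} if all the $R_t$ are equivalence operators.
\end{definition}

We do not require the inclusions $G_s\subset G_t$ to be isometric. This can always be arranged, without changing the isomorphism class, by declaring $G=\sum_{k\geq0}S_kG_1$ to be an orthogonal sum of copies of $G_1$. We do so whenever it is convenient. As in \cite{BS}, no condition is imposed on unbounded intervals. The sum systems of \cite{IS} and \cite{I} are included, with $G_t=G_{0,t}$ and the same notion of isomorphism.

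For $t>0$, each $x\in G$ has a unique decomposition
$$x=\pi_tx+S_t(S_{-t}x),\qquad \pi_tx\in G_t,\quad S_{-t}x\in G.$$
This defines $\pi_t$ and the backward shift $S_{-t}$, and $\{S_{-t}\}_{t\geq0}$ is a semigroup. We put $\pi_t=0$ for $t\leq0$. Uniqueness of the decomposition gives, for $s,t\in\R$ and $r\geq0$,
\begin{equation}\label{rules}
\pi_s\pi_t=\pi_{\min\{s,t\}},\quad S_s\pi_t=\pi_{s+t}S_s,\quad S_rS_s=(I-\pi_r)S_{r+s}.
\end{equation}

\begin{lemma}\label{cont}
For $x\in G$, the maps $t\mapsto\pi_tx$ and $t\mapsto S_tx$ are continuous on $\R$.
\end{lemma}

\begin{proof}
Let $x\in G_T$. For $t\geq T$ we have $\pi_tx=x$ and $S_{-t}x=0$. For $0\leq t\leq T$,
$$S_T\pi_tx=S_t\pi_TS_{T-t}x,\qquad S_TS_{-t}x=S_{T-t}(x-\pi_tx).$$
The operators $S_t|_{G_T}$, $0\leq t\leq T$, are strongly continuous in $t$, hence uniformly bounded, and $S_T|_{G_T}$ is bounded below. The statement follows.
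\end{proof}

The \emph{dual} $\hat G$ is defined as follows. The space $\hat G_t$ consists of the linear functionals on $G$ which vanish on $S_tG$ and are bounded on $G_t$. It is normed as the dual of $G_t$, and the semigroup is $\xi\mapsto\xi\circ S_{-s}$. Axiom (1) holds because $B_{s,t}$ is replaced by $(B_{s,t}^*)^{-1}$. Axiom (2) holds because the adjoint of the $C_0$-semigroup $\{S_{-s}|_{G_{r+t}}\}_{s\geq0}$ is a $C_0$-semigroup. Duality respects isomorphisms and finite direct sums, and the dual of $\hat G$ is $G$.

\subsection{Gaussian product systems}

\begin{definition}
A \emph{symplectic sum system} is a sum system $V$ with a skew form $\sigma$ such that each $V_t$ is a phase space and each $B_{s,t}$ carries $\sigma\oplus\sigma$ to $\sigma$. Its isomorphisms are required to preserve $\sigma$, and $\Sp(V)$ denotes its automorphism group.

A product system $H$ is \emph{Gaussian over $V$} if it is equipped with Fock representations $W_t$ of $V_t$ on $H_t$ satisfying
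\begin{equation}\label{Gauss}
W_{s+t}(f+S_sg)=W_s(f)\otimes W_t(g),\qquad f\in V_s,\ g\in V_t.
\end{equation}
\end{definition}

The field $t\mapsto W_t(\pi_tf)$ is automatically Borel, since $W_t(\pi_tf)\otimes I=W_T(\pi_tf)$ is strongly continuous in $t\in(0,T)$. If $H$ and $H'$ are Gaussian over $V$ and $V'$, then $H\otimes H'$ is Gaussian over $V\oplus V'$.

\begin{example}
The \emph{symplectic double} of a sum system $G$ is $V(G)=G\oplus\hat G$ with
$$\sigma(x\oplus\xi,y\oplus\eta)=\xi(y)-\eta(x).$$
The product system $H(G)$ of \cite{BS} has the symmetric Fock spaces $\Gamma(G_t^\C)$ as fibers. Its multiplication implements the map $x+iy\mapsto B_{s,t}x+i(B_{s,t}^*)^{-1}y$. Identifying $\hat G_t$ with $iG_t$, we see that $H(G)$ is Gaussian over $V(G)$. The product system of every generalized CCR flow is of this form \cite[Section 3]{IS}.
\end{example}

\begin{example}\label{Bog}
Let $W$ be a Fock representation of $X$ on $\cH$, and let $\{S_t\}$ be a $C_0$-semigroup on $X$ preserving $\sigma$. Assume that $\alpha_t(W(f))=W(S_tf)$ defines an $E_0$-semigroup. Then its product system $H$ is Gaussian.

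Indeed, let $V_t$ be the $\sigma$-orthogonal complement of $S_tX$. The $\sigma$-adjoint of $S_t$ is a bounded left inverse with kernel $V_t$. Hence $X$ is the topological direct sum of $V_t$ and $S_tX$, and $V_{s+t}=V_s+S_sV_t$. Under the usual identification $\cH=H_t\otimes\cH$ we have $W(S_tf)=I\otimes W(f)$. For $f\in V_t$ we have $W(f)=W_t(f)\otimes I$, where $W_t(f)$ is left multiplication by $W(f)$ on the intertwiner space $H_t$. By Lemma \ref{split} and Theorem \ref{Shale}, $W_t$ is a Fock representation, and $V_t\oplus X\ni f\oplus g\mapsto f+S_tg$ is an equivalence operator. Therefore $V=\bigcup_tV_t$ is a symplectic sum system, and (\ref{Gauss}) holds by construction.
\end{example}

\section{Divisibility}

In this section the norms of the spaces $G_t$ are taken to be restrictions of a single norm.

\subsection{Addits}
An \emph{addit} of $G$ is a family $x_t\in G_t$, $t>0$, with $x_{s+t}=x_s+S_sx_t$. We put $x_t=0$ for $t\leq0$. Since $\pi_sx_t=x_{\min\{s,t\}}$, an addit is continuous. We denote the space of addits by $\Add(G)$, and define the index by $\ind G=\dim\Add(G)\in\{0,1,\dots,\infty\}$. The real and imaginary addits of \cite{I} are the addits of $G$ and of $\hat G$ respectively. We set
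$$G_T^0=\spa\{x_s;\ x\in\Add(G),\ s\leq T\}.$$

For the sum systems of \cite{IS}, the next theorem is due to Izumi \cite[Theorem 3.16]{I}, who proved it by studying the generators of two semigroups on the half-line. We give a different proof, which needs only bounded intervals.

\begin{theorem}\label{divisible}
For every sum system $G$, the space $G^0_T$ is dense in $G_T$.
\end{theorem}

\begin{proof}
For $y\in G$ put $c(y)_t=\int_\R\pi_tS_sy\,ds$. The integrand is continuous and has compact support. By (\ref{rules}),
$$S_rc(y)_t=\int_\R(\pi_{r+t}-\pi_r)S_{r+s}y\,ds=c(y)_{r+t}-c(y)_r$$
for $r,t>0$, so $c(y)$ is an addit.

Fix $x\in G_T$ and $\delta>0$, and put $\Delta_u=\pi_{u+\delta}-\pi_u$ for $u\in\R$. The vector
$$z_u=\int_\R\pi_T\Delta_uS_s\Delta_ux\,ds=\pi_T\big(c(\Delta_ux)_{u+\delta}-c(\Delta_ux)_u\big)$$
belongs to $G_T^0$. We have $\Delta_uS_s\Delta_u=\Delta_u\Delta_{u+s}S_s$. Here $\Delta_u\Delta_{u+s}$ vanishes for $|s|\geq\delta$, and otherwise equals $\pi_{v+\delta-|s|}-\pi_v$ with $v=u+\max\{s,0\}$. Moreover $\int_\R(\pi_{v+a}-\pi_v)y\,dv=ay$ for $a>0$ and $y\in G$, because $\pi_vy$ is $0$ for $v\leq0$ and is $y$ for large $v$. Fubini's theorem yields
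$$\frac1{\delta^2}\int_\R z_u\,du=\frac1{\delta^2}\int_{-\delta}^\delta(\delta-|s|)\pi_TS_sx\,ds.$$
The left-hand side lies in the closure of $G^0_T$, and the right-hand side tends to $x$ as $\delta\to0$.
\end{proof}

For $x\in\Add(G)$ and $\xi\in\Add(\hat G)$, the function $t\mapsto\xi_t(x_t)$ is additive and continuous. As in \cite{BS}, we get
\begin{equation}\label{pairing}
\xi_t(x_s)=\min\{s,t\}\,\xi_1(x_1).
\end{equation}
By Theorem \ref{divisible} the pairing $\xi_1(x_1)$ is non-degenerate, so $\ind\hat G=\ind G$. For the same reason, $\sigma(x_1,y_1)$ is a non-degenerate skew form on $\Add(V)$ for a symplectic sum system $V$. In particular $\ind V\geq2$ unless $V=0$.

\subsection{Short intervals}

\begin{lemma}\label{short}
Both $\|B_{t,t}\|$ and $\|B_{t,t}^{-1}\|$ tend to $1$ as $t\to0$, provided $G\neq0$.
\end{lemma}

\begin{proof}
Let $t_n\to0$ and $a_n\in[0,1]$. Any bounded sequence $z_n\in S_{a_n}G_{t_n}$ tends to $0$ weakly. Indeed, suppose that $a_n\to a$ and $z_n\to z$ weakly along a subsequence. Then $z=(\pi_{a+\varepsilon}-\pi_{a-\varepsilon})z$ for all $\varepsilon>0$, and $z=0$ by Lemma \ref{cont}. Recall also that $\|Az_n\|\to1$ whenever $A^*A-I$ is compact and the $z_n$ are unit vectors tending to $0$ weakly.

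We claim that $\|S_{a_n}y_n\|/\|y_n\|\to1$ for any non-zero $y_n\in G_{t_n}$. We borrow the usual proof of the uniform convergence theorem for slowly varying functions \cite[Section 1.2]{BGT}. For $r\in[0,2]$ put
$$\varphi_n(r)=\frac{\|S_ry_n\|}{\|y_n\|},\qquad \psi_n(r)=\frac{\|S_rS_{a_n}y_n\|}{\|S_{a_n}y_n\|}.$$
By the first paragraph, these continuous functions tend to $1$ pointwise, hence in measure. Given $\varepsilon>0$, for large $n$ there is therefore $r\in[0,1]$ such that both $\varphi_n(r+a_n)$ and $\psi_n(r)$ are within $\varepsilon$ of $1$. Their ratio is $\|S_{a_n}y_n\|/\|y_n\|$, which proves the claim.

Write $\sim$ when the ratio of the two sides tends to $1$ as $t\to0$, uniformly in non-zero $y\oplus z\in G_t\oplus G_t$. Then
$$\|y+S_tz\|^2\sim\|S_{1-t}y+S_1z\|^2\sim\|S_{1-t}y\|^2+\|z\|^2\sim\|y\|^2+\|z\|^2.$$
The first and last steps use the claim. The middle step uses the first paragraph with $A=B_{1,1}$.
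\end{proof}

\begin{cor}\label{Holder}
For $f\in G_T^0$ there is a constant $C$ such that
$$\|(\pi_b-\pi_a)f\|\leq C(b-a)^{2/5},\qquad 0\leq a<b\leq T.$$
\end{cor}

\begin{proof}
Let $x$ be an addit. Since $x_{2t}=B_{t,t}(x_t\oplus x_t)$, we have $\|x_t\|\leq2^{-2/5}\|x_{2t}\|$ for small $t$. Iterating, we get $\|x_t\|=O(t^{2/5})$ on $(0,T]$. Now $(\pi_b-\pi_a)x_s=S_ax_{\min\{b,s\}-a}$, and the operators $S_a|_{G_T}$, $0\leq a\leq T$, are uniformly bounded.
\end{proof}

\begin{cor}\label{Schatten}
A local map $R:G\to G'$ with $\|R_1\|_4<\infty$ is zero.
\end{cor}

\begin{proof}
Choose $\lambda>1$ with $\lambda^2<2^{1/4}$. We have $R_{2t}=B'_{t,t}(R_t\oplus R_t)B_{t,t}^{-1}$. By Lemma \ref{short} there is $\tau\in(0,1/2)$ such that, for $t\leq\tau$,
$$\|R_{2t}\|\leq\lambda\|R_t\|,\qquad \|R_t\|_4\leq2^{-1/4}\lambda\|R_{2t}\|_4.$$
Hence $\|R_\tau\|\leq\lambda^k\|R_{2^{-k}\tau}\|_4\leq(2^{-1/4}\lambda^2)^k\|R_\tau\|_4$ for every $k$, and $R_\tau=0$. The shifts of $G_\tau$ span $G$, so $R=0$.
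\end{proof}

\section{Isomorphisms}

\subsection{Recovering the Weyl operators}
Let $H$ be any product system and let $T>0$. An \emph{array of order $\gamma$} is a family of contractions $a_{n,j}\in\B(H_{T/n})$, $1\leq j\leq n<\infty$, with
$$\max_j\|a_{n,j}-I\|=O(n^{-\gamma}).$$
Its limit, if it exists, is the strong$^*$ limit of $a_{n,1}\otimes\dots\otimes a_{n,n}$ in $\B(H_T)$. Limits respect entrywise products and adjoints. We denote by $\cN_\gamma(H_T)$ the set of limits of arrays of order $\gamma$, and by $\cU(H_T)$ the set of limits of arrays of unitaries of order $3/8$. The latter is a group of unitaries containing $\T$.

\begin{lemma}\label{commute}
The sets $\cN_{3/8}(H_T)$ and $\cN_{3/4}(H_T)$ commute with each other. If $u,v\in\cU(H_T)$, then $uvu^*v^*\in\cN_{3/4}(H_T)$.
\end{lemma}

\begin{proof}
We use $\|ab-ba\|\leq2\|a-I\|\,\|b-I\|$. For arrays of orders $3/8$ and $3/4$ it gives
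$$\Big\|\bigotimes_ja_{n,j}b_{n,j}-\bigotimes_jb_{n,j}a_{n,j}\Big\|\leq\sum_j\|a_{n,j}b_{n,j}-b_{n,j}a_{n,j}\|=O(n^{-1/8}).$$
This proves the first statement. The second follows from the same inequality, since $\|aba^*b^*-I\|=\|ab-ba\|$ for unitaries.
\end{proof}

\begin{lemma}\label{truncate}
If $H$ is Gaussian over $V$, then $W_T(f)\in\cU(H_T)$ for all $f\in V^0_T$.
\end{lemma}

\begin{proof}
Fix $n$ and put $f_j=(\pi_{jT/n}-\pi_{(j-1)T/n})f$. By (\ref{Gauss}), we have $W_T(sf_j)=e^{isX_j}$, where $X_j$ is a self-adjoint operator acting on the $j$-th factor of $H_T=H_{T/n}^{\otimes n}$, and $W_T(f)=\prod_je^{iX_j}$. Let $Q_j$ be the spectral projection of $X_j$ for $[-n^{-3/8},n^{-3/8}]$, and put $u_{n,j}=e^{iX_jQ_j}$. This is an array of unitaries of order $3/8$, and $\bigotimes_ju_{n,j}$ agrees with $W_T(f)$ on the range of $Q=\prod_jQ_j$.

For $\zeta=W_T(h)\Omega$ with $h\in V_T$, we have
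$$\inpr{e^{isX_j}\zeta}{\zeta}=\exp\big(2is\,\sigma(f_j,h)-s^2q(f_j)/2\big).$$
Thus $X_j$ has a Gaussian distribution in the state $\zeta$. By Corollary \ref{Holder}, its mean and standard deviation are $O(n^{-2/5})$, uniformly in $j$. As $2(2/5-3/8)=1/20$, there is $c>0$ such that, for large $n$,
$$\|(I-Q)\zeta\|^2\leq\sum_j\|(I-Q_j)\zeta\|^2\leq2n\exp(-cn^{1/20}).$$
The vectors $\zeta$ are total, so $\bigotimes_ju_{n,j}\to W_T(f)$ strongly. The limit is unitary, so the convergence is strong$^*$.
\end{proof}

\begin{theorem}\label{intrinsic}
If $H$ is Gaussian over $V$, then $\T W_T(V_T)$ is the strong closure of $\cU(H_T)$ in the unitary group of $H_T$.
\end{theorem}

\begin{proof}
Suppose that $u$ is a unitary and that $\chi(f)=uW_T(f)u^*W_T(f)^*$ is a scalar for all $f\in V_T^0$. By Theorem \ref{divisible} this holds for all $f\in V_T$, and $\chi$ is a continuous character of $V_T$. Hence $\chi(f)=e^{2i\sigma(z,f)}$ for some $z\in V_T$. Then $W_T(z)^*u$ commutes with all the Weyl operators, so it is a scalar. This shows that $\T W_T(V_T)$ is exactly the set of such unitaries $u$. In particular it is closed.

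Let $u\in\cU(H_T)$ and $f\in V^0_T$. By Lemmas \ref{commute} and \ref{truncate}, the commutator $uW_T(f)u^*W_T(f)^*$ commutes with the irreducible set $W_T(V_T^0)$. Therefore
$$\T W_T(V^0_T)\subset\cU(H_T)\subset\T W_T(V_T),$$
and the first set is dense in the last.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{rigidity}
Let $H$ and $H'$ be Gaussian over $V$ and $V'$ respectively.
\begin{itemize}
\item[(1)] For every isomorphism $U:H\to H'$, there are a unique isomorphism $R:V\to V'$ of symplectic sum systems and a unique $z\in\Add(V')$ such that
$$U_tW_t(f)U_t^*=e^{2i\sigma'(z_t,Rf)}\,W'_t(Rf),\qquad t>0,\ f\in V_t.$$
\item[(2)] Every such pair $(R,z)$ comes from a Borel isomorphism $U$, which is unique up to a factor $e^{iat}$ with $a\in\R$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Since $U_t=U_{t/n}^{\otimes n}$, conjugation by $U_t$ maps $\cU(H_t)$ onto $\cU(H'_t)$. By Theorem \ref{intrinsic},
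$$U_tW_t(f)U_t^*=\chi_t(f)W'_t(R_tf),$$
where $\chi_t(f)\in\T$ and $R_t:V_t\to V'_t$ is an additive bijection, both uniquely determined. If $f_n\to0$, then
$$e^{-q'(R_tf_n)/2}=|\inpr{U_tW_t(f_n)U_t^*\Omega'}{\Omega'}|\to1.$$
So $R_t$ is continuous, and therefore bounded and linear.

Comparing commutators gives $e^{2i\sigma'(R_tf,R_tg)}=e^{2i\sigma(f,g)}$. Rescaling $f$, we see that $R_t$ preserves the forms. It follows that $\chi_t$ is a continuous character, so $\chi_t(f)=e^{2i\sigma'(z_t,R_tf)}$ for a unique $z_t\in V'_t$. The unitary $W'_t(z_t)^*U_t$ implements $R_t$, which is thus an equivalence operator by Theorem \ref{Shale}.

Finally, (\ref{Gauss}) and $U_{s+t}=U_s\otimes U_t$ give
$$R_{s+t}(f+S_sg)=R_sf+S'_sR_tg,\qquad\chi_{s+t}(f+S_sg)=\chi_s(f)\chi_t(g).$$
The first relation says that the $R_t$ are the restrictions of a local map. The second then says that $z_{s+t}=z_s+S'_sz_t$.

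(2) Since $\{W'_t(z_t)\}$ belongs to $\Aut(H')$, we may assume $z=0$. Apply Theorem \ref{Shale} and Lemma \ref{Borel}(1) to the fields $W_t(\pi_tf)$ and $W'_t(\pi'_tRf)$, where $f$ runs over a countable set meeting each $V_n$ densely. We obtain a Borel field of unitaries $U_t$ implementing $R_t$. By irreducibility, $U_{s+t}=\omega(s,t)\,U_s\otimes U_t$ with a Borel 2-cocycle $\omega$. Lemma \ref{Borel}(2) allows us to remove $\omega$ by changing the phases of the $U_t$. Two solutions differ by a Borel character of $(0,\infty)$.
\end{proof}

\begin{cor}\label{classification}
The correspondence $H\leftrightarrow V$ is a bijection between the isomorphism classes of Gaussian product systems and those of symplectic sum systems. The gauge group is a central extension
$$0\to\R\to\Aut(H)\to\Add(V)\rtimes\Sp(V)\to1.$$
\end{cor}

\begin{proof}
It remains only to construct a Gaussian product system over a given $V$. Use a single norm on $V$. The sections $t\mapsto\pi_tf$ make $\{V_t\}$ a Borel field. The operators $D_t$ representing $\sigma$ form a Borel field, and so do the $|D_t|$. Take Fock representations $(W_t,H_t,\Omega_t)$. The sections $W_t(\pi_tf)\Omega_t$ make $\{H_t\}$ a Borel field, for which $W_t(f)$ is Borel in $(t,f)$.

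By Theorem \ref{Shale} and Lemma \ref{Borel}(1), the operators $B_{s,t}$ are implemented by a Borel field of unitaries $H_s\otimes H_t\to H_{s+t}$. They are associative up to a $\T$-valued Borel 3-cocycle, which we remove by Lemma \ref{Borel}(2).
\end{proof}

\begin{cor}\label{main}
For arbitrary sum systems $G$ and $G'$, the product systems $H(G)$ and $H(G')$ are isomorphic if and only if the symplectic sum systems $V(G)$ and $V(G')$ are isomorphic. In that case $\ind G=\ind G'$.
\end{cor}

\begin{proof}
Use Theorem \ref{rigidity} and $\ind V(G)=2\ind G$.
\end{proof}

\section{Tensor factors and subsystems}

\begin{theorem}\label{factor}
Let $H$ be Gaussian over $V$, and suppose that $H=H^1\otimes H^2$ for some product systems $H^1$ and $H^2$. Then each $H^i$ is Gaussian over a symplectic sum system $V^i$, and $V\cong V^1\oplus V^2$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the automorphism of $H\otimes H$ exchanging the two copies of $H^2$. By Theorem \ref{rigidity}, there are local maps $p_1,p_2:V\to V$ such that
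$$\Sigma_t(W_t(f)\otimes I)\Sigma_t\in\T\,W_t(p_1f)\otimes W_t(p_2f),\qquad f\in V_t.$$
Put $M_1=\B(H^1_t)\otimes I$ and $M_2=I\otimes\B(H_t^2)$. The left-hand side lies in $M_1\bar\otimes M_2$, so $W_t(p_if)\in M_i$. Conjugating by $\Sigma_t$ once more, we get
$$W_t(f)\in\T\,W_t(p_1f)W_t(p_2f).$$
Hence $p_1+p_2=I$. If $W_t(f)\in M_1$, then $W_t(p_2f)\in M_1\cap M_2$ is a scalar, and $p_2f=0$. Thus $p_2p_1=0$, and the $p_i$ are complementary idempotents.

Since $p_i$ is local, $V^i=p_iV$ is a sum system with $V^i_t=p_iV_t$. Lemma \ref{split}, applied to $V_t=V^1_t+V^2_t$, gives the statement.
\end{proof}

\begin{remark}
The Gaussian product systems are exactly the tensor factors of the systems $H(G)$. Indeed, if $H$ is Gaussian over $(V,\sigma)$, its complex conjugate $\overline H$ is Gaussian over $(V,-\sigma)$. The map
$$f\oplus g\mapsto2^{-1/2}\big((f+g)\oplus\sigma(f-g,\cdot)\big)$$
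is an isomorphism from $(V,\sigma)\oplus(V,-\sigma)$ onto the symplectic double of the sum system $V$. Hence $H\otimes\overline H\cong H(V)$.
\end{remark}

For exponential product systems, the next theorem is known from the description of their local cocycles (see \cite{B}).

\begin{theorem}\label{subsystem}
Let $F$ be a subsystem of a Gaussian product system $H$. Then there are a type I product system $E$, a unit $e$ of $E$, and an isomorphism $E\otimes F\to H$ sending $e_t\otimes\zeta$ to $\zeta$ for all $\zeta\in F_t$. In particular, $F$ is Gaussian.
\end{theorem}

\begin{proof}
Let $P_t$ be the projection onto $F_t$, and put $C_t(f)=P_tW_t(f)|_{F_t}$ for $f\in V_t^0$. These operators span a weakly dense subspace of $\B(F_t)$. Compressing the arrays of Lemma \ref{truncate}, we see that they belong to $\cN_{3/8}(F_t)$. By Lemma \ref{commute}, the set $\cN_{3/4}(F_t)$ therefore consists of scalars.

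We first claim that
\begin{equation}\label{three}
C_t(f)C_t(g)C_t(-f-g)\in\C I,\qquad f,g\in V_t^0.
\end{equation}
Let $u$ and $v$ be arrays of unitaries of order $3/8$ with limits $W_t(f)$ and $W_t(g)$. The limit of the array $w=(uv)^*$ lies in $\T W_t(-f-g)$. Dropping the indices, we have
$$PuvP-PuPvP=P(u-I)(I-P)(v-I)P=O(n^{-3/4}),$$
and likewise for the pair $(uv,w)$. Hence $PuPvPwP=P+O(n^{-3/4})$. This is an array of order $3/4$ for $F$, so its limit is a scalar, and (\ref{three}) follows. Taking $g=0$ and using $C_t(f)^*=C_t(-f)$, we see that each $C_t(f)$ is a scalar multiple of a unitary.

Next we claim that $C_t(f)\neq0$. For a suitable partition of $(0,t)$, the operator $C_t(f)$ is a tensor product of operators $C_s(x_s)$ with $x\in\Add(V)$, and $C_s(x_s)=C_{s/n}(x_{s/n})^{\otimes n}$. So it suffices to treat $C_s(x_s)$ for small $s$. As $s$ decreases to $0$, the projections $P_s\otimes I\in\B(H_1)$ increase to a non-zero projection. This limit commutes with $W_1(g-\pi_rg)$ for all $g\in V_1$ and $r>0$. Letting $r\to0$, we see that it commutes with all the Weyl operators, so it is $I$. Since $W_1(x_s)\to I$ strongly, we get $P_sW_s(x_s)P_s\otimes I\to I$ strongly. This proves the claim.

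Now we may define
$$J_t(f)=W_t(f)C_t(f)^{-1}\in\B(F_t,H_t),\qquad f\in V^0_t.$$
The operator $J_t(g)^*J_t(f)$ is a multiple of $C_t(g)C_t(f-g)C_t(-f)$, which is a scalar by (\ref{three}). Hence the norm closed span $E_t$ of the $J_t(f)$ is a Hilbert space with $\inpr{a}{b}I=b^*a$. The map $a\otimes\zeta\mapsto a\zeta$ is an isometry from $E_t\otimes F_t$ into $H_t$. Its range contains $W_t(f)F_t$ for all $f\in V_t^0$, so it is onto.

We have $V^0_{s+t}=V^0_s+S_sV^0_t$ and $J_{s+t}(f+S_sg)=J_s(f)\otimes J_t(g)$. Thus $E_{s+t}=E_s\otimes E_t$, compatibly with the above unitaries. The operator fields $t\mapsto J_t(\pi_tf)$ are Borel. Since $J_t(f)$ is strongly continuous in $f$, countably many of them are total in every $E_t$. They make $E$ a product system, which is generated by the units $t\mapsto J_t(x_t)$, $x\in\Add(V)$. We take $e_t=J_t(0)$. The last statement follows from Theorem \ref{factor}.
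\end{proof}

Taking for $F$ the subsystem spanned by a unit, we get the following extension of \cite[Corollary 3.17]{I}.

\begin{cor}
No Gaussian product system is of type II. In particular, no $E_0$-semigroup as in Example \ref{Bog} is of type II.
\end{cor}

\section{Sum systems of finite index}

We call a local map $R:G\to G'$ a \emph{morphism} if there is a local map $R^\star:G'\to G$ with $(R^\star)_t\equiv R_t^*$ for all $t$. By Corollary \ref{Schatten}, $R^\star$ is unique.

For a local map between symplectic sum systems, the $\sigma$-adjoints of the $R_t$ form a local map $R^\dagger$, because the operators $B_{s,t}$ preserve the forms. A morphism of symplectic sum systems is required to satisfy $R^\star=R^\dagger$. In both settings, morphisms are closed under linear combinations, products and $\star$. The isomorphisms are exactly the morphisms with $R^\star=R^{-1}$.

\begin{prop}\label{KS}
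A sum system of finite index is isomorphic to a finite direct sum of indecomposable ones, which are unique up to order and isomorphism. Its endomorphisms form a finite dimensional real $C^*$-algebra. The same statements hold for symplectic sum systems.
\end{prop}

\begin{proof}
By Theorem \ref{divisible}, the endomorphism algebra $\cM$ acts faithfully on $\Add(G)$, so it is finite dimensional. Suppose that $a^\star a+b^\star b=0$ in $\cM$. Then $a_1^*a_1+b_1^*b_1$ is a Hilbert--Schmidt operator, and $a=b=0$ by Corollary \ref{Schatten}. Hence $c^\star c=0$ implies $c=0$ in the complexification of $\cM$. A finite dimensional complex $*$-algebra with this property is a $C^*$-algebra. Therefore $\cM$ is a real $C^*$-algebra, that is, a direct sum of full matrix algebras over $\R$, $\C$ and the quaternions.

Let $p_1,\dots,p_m\in\cM$ be mutually orthogonal projections with sum $I$. Each $p_iG$ is a sum system. The sum map $\bigoplus_ip_iG\to G$ is an isomorphism, because $(p_i)_t^*(p_j)_t\equiv0$ for $i\neq j$. In the symplectic case the summands are also $\sigma$-orthogonal, so they are symplectic sum systems. Conversely, every direct sum decomposition gives such projections. The summand $p_iG$ has endomorphism algebra $p_i\cM p_i$, so it is indecomposable exactly when $p_i$ is minimal. Any two partitions of $I$ into minimal projections of $\cM$ are unitarily conjugate up to order, which finishes the proof.
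\end{proof}

\begin{theorem}\label{finite}
Let $G$ and $G'$ be sum systems with $\ind G<\infty$. The following conditions are equivalent.
\begin{itemize}
\item[(1)] $H(G)\cong H(G')$.
\item[(2)] $G\oplus\hat G\cong G'\oplus\hat G'$ as sum systems.
\item[(3)] There are sum systems $G^1$ and $G^2$, possibly zero, such that $G\cong G^1\oplus G^2$ and $G'\cong G^1\oplus\hat G^2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary \ref{main}, (1) implies (2).

Assume (2). Then $G'$ has finite index too. For an indecomposable sum system $X$, let $m(X)$ and $m'(X)$ be its multiplicities in $G$ and $G'$. Proposition \ref{KS} gives
$$m(X)+m(\hat X)=m'(X)+m'(\hat X).$$
Let $G^1$ and $G^2$ have multiplicities $\min\{m,m'\}$ and $(m-m')_+$ respectively. The multiplicity of $X$ in $\hat G^2$ is $(m(\hat X)-m'(\hat X))_+=(m'(X)-m(X))_+$. This gives (3).

Assume (3). The map $x\oplus\xi\mapsto\xi\oplus(-x)$ is an isomorphism from $V(G^2)$ onto $V(\hat G^2)$. Hence $V(G)\cong V(G')$, and (1) holds.
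\end{proof}

A non-trivial product system is \emph{prime} if it is not isomorphic to a tensor product of two non-trivial product systems.

\begin{cor}
Let $H$ be Gaussian over $V$, with $\ind V<\infty$. Then $H$ is a finite tensor product of prime product systems, which are unique up to order and isomorphism. The group $\Sp(V)$ is a compact Lie group.
\end{cor}

\begin{proof}
By Corollary \ref{classification} and Theorem \ref{factor}, the tensor factorizations of $H$ correspond, up to isomorphism, to the direct sum decompositions of $V$. The group $\Sp(V)$ is the unitary group of the endomorphism algebra of $V$. Now apply Proposition \ref{KS}.
\end{proof}

\begin{cor}\label{one}
Let $\ind G=1$. Then $H(G')\cong H(G)$ if and only if $G'\cong G$ or $G'\cong\hat G$, and $H(G)$ is prime. If $H(G)$ is of type III, it has no proper subsystem, and its gauge group is the semidirect product of the three dimensional Heisenberg group by $\Z/2\Z$.
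\end{cor}

\begin{proof}
The first statement is a special case of Theorem \ref{finite}. Since $\ind V(G)=2$, the symplectic sum system $V(G)$ is indecomposable, and $H(G)$ is prime. Assume that $H(G)$ is of type III. Then the system $E$ in Theorem \ref{subsystem} must be trivial, so there is no proper subsystem.

We have $G\not\cong\hat G$, as observed in \cite[Remark 4.5]{I}. Indeed, let $R:G\to\hat G$ be an isomorphism, and let $x$ span $\Add(G)$. By (\ref{pairing}), $(Rx_t)(x_s)=c\min\{s,t\}$ with $c\neq0$. Changing the sign of $R$, we may assume $c>0$. Then $R_t$, regarded as an operator on $G_t$, is a positive equivalence operator, so $R_t\equiv I$. Hence $x_s\mapsto\sqrt c\,1_{(0,s]}$ extends to an isomorphism onto the shift sum system $\{L^2(0,t)\}$. Thus $H(G)$ is of type I, a contradiction.

If $R$ is a non-zero morphism between sum systems of index one, then $R^\star R$ and $RR^\star$ are positive scalars, so $R$ is a multiple of an isomorphism. Consequently every element of $\Sp(V(G))$ is diagonal with entries $\pm1$, and it preserves $\sigma$ only if the signs agree. By Theorem \ref{rigidity}, the gauge group consists of the families $e^{iat}W_t(z_t)\Gamma(\pm I)$ with $a\in\R$ and $z\in\Add(V(G))\cong\R^2$, where $\Gamma(-I)$ is the parity operator.
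\end{proof}

\section{Perturbations of white noise}

Let $K$ be a real Hilbert space. Let $k$ be an even Borel function on $\R$ whose values are self-adjoint Hilbert--Schmidt operators on $K$, and assume
\begin{equation}\label{kernel}
\int_\R\|k(x)\|_2\,dx<1,\qquad\int_\R|x|\,\|k(x)\|_2^2\,dx<\infty.
\end{equation}
Let $A$ be convolution by $k$ on $L^2(\R,K)$, and let $A_t$ be its compression to $L^2((0,t),K)$. Truncating $k$ near $0$ shows that $A_t$ is compact. By the second condition, the part of $A$ mapping a half-line to its complement is a Hilbert--Schmidt operator. Hence the spaces $L^2((0,t),K)$, with the inner products $\inpr{(I+A_t)f}{g}$ and the usual shift, form a sum system $G(k)$ of index $\dim K$. It also satisfies the stronger axioms of \cite{I}.

Through the $L^2$ pairing, the dual of $G(k)$ consists of the same spaces and the same shift, with $I+A_t$ replaced by $(I+A_t)^{-1}$. A local map between systems of this kind commutes with the restrictions to intervals and with the shift. It is therefore the pointwise action of a constant operator on the multiplicity space.

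For $K=\R$ the classification becomes explicit. Here $G(k)$ is the sum system of the off-white noise whose covariance is the Dirac measure plus $k$.

\begin{theorem}
Let $k$ and $k'$ be even real functions satisfying $(\ref{kernel})$. Then $H(G(k))\cong H(G(k'))$ if and only if one of the functions
$$k-k',\qquad k+k'+k*k'$$
is locally square integrable.
\end{theorem}

\begin{proof}
We use Corollary \ref{one}. A local map from $G(k')$ to $G(k)$, or to its dual, is a scalar $c$. It is an isomorphism exactly when $c^2(I+A'_t)\equiv(I+A_t)^{\pm1}$ for all $t$, where the exponent $-1$ corresponds to the dual. Compactness forces $c^2=1$. The two conditions then become $A_t-A'_t\equiv0$ and $A_t+A'_t+A_tA'_t\equiv0$. By the half-line property, $A_tA'_t\equiv(AA')_t$. Finally, convolution by an integrable function has Hilbert--Schmidt compressions to all bounded intervals exactly when the function is locally square integrable.
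\end{proof}

\begin{example}
Let $k(x)=a|x|^{-\beta}1_{(-1,1)}(x)$ with $1/2\leq\beta<1$ and $0<|a|<(1-\beta)/2$. For two such kernels, $k*k'$ is bounded away from the origin. Near the origin it has the order of $|x|^{1-\beta-\beta'}$, or of $\log|x|$ if $\beta=\beta'=1/2$. Hence two distinct pairs $(a,\beta)$ and $(a',\beta')$ give isomorphic product systems if and only if $a'=-a$ and $\beta=\beta'<3/4$.
\end{example}

Finally we show that the assumption on the index in Theorem \ref{finite} cannot be removed.

\begin{theorem}\label{counter}
There are sum systems $G$ and $G'$ of infinite index with $H(G)\cong H(G')$ for which condition $(3)$ of Theorem \ref{finite} fails.
\end{theorem}

\begin{proof}
Consider the graph which is the disjoint union of cycles of length $2m$, for $m=2,4,8,\dots$. Label the vertices of each cycle by $0,\dots,2m-1$. Put $s_e=-1$ for the edge $e=\{2m-1,0\}$ of each cycle, and $s_e=1$ for all other edges. Let $K$ be the real Hilbert space with an orthonormal basis $\{\delta_v\}$ indexed by the vertices. For $e=\{v,w\}$, let $c_e$ be the operator which exchanges $\delta_v$ and $\delta_w$ and kills the other basis vectors.

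Enumerate the edges as $e_1,e_2,\dots$. For $2^{-\mu}<|x|\leq2^{1-\mu}$ put
$$k(x)=\tfrac18|x|^{-1/2}c_{e_\mu},\qquad k'(x)=s_{e_\mu}k(x),$$
and let both functions vanish elsewhere. They satisfy (\ref{kernel}), and we set $G=G(k)$ and $G'=G(k')$.

The $\mu$-th piece of $A_t$ has operator norm $O(2^{-\mu/2})$ and bounded Hilbert--Schmidt norm. Its Schatten $4$-norm is therefore $O(2^{-\mu/4})$. Thus $A_t^2\equiv0$ and $(I+A_t)^{-1}\equiv I-A_t$. Let $\kappa$ be the complex conjugation of $K^\C$. Up to a Hilbert--Schmidt change of the inner product, $V(G)_t$ is then $L^2((0,t),K^\C)$ with the inner product $\RE\inpr{(I+A_t\kappa)f}{g}$ and the form $\IM\inpr{f}{g}$. The same holds for $G'$.

An isomorphism $V(G)\to V(G')$ is given by an invertible real linear operator $M$ on $K^\C$ which preserves $\IM\inpr{\cdot}{\cdot}$ and satisfies
$$M^*(I+A'_t\kappa)M\equiv I+A_t\kappa,\qquad t>0.$$
Compactness of $A_t$ and $A'_t$ forces $M^*M=I$, so $M$ is a complex linear unitary. Since $dx/x$ gives the same mass to all the dyadic intervals above, the remaining condition is
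\begin{equation}\label{edges}
\sum_e\|s_eM^*c_e\kappa M-c_e\kappa\|_2^2<\infty.
\end{equation}

Define $M\delta_v=u_v\delta_v$, where $u_v=\exp\big((-1)^vi\pi v/(2m)\big)$ on the cycle of length $2m$. For every edge $e=\{v,w\}$ of this cycle,
$$u_vu_w=s_e\exp(\pm i\pi/(2m)),\qquad M^*c_e\kappa M=\overline{u_vu_w}\,c_e\kappa.$$
The cycle thus contributes $O(1/m)$ to (\ref{edges}), and the sum converges. By Corollary \ref{main}, $H(G)\cong H(G')$.

Suppose that (3) holds, and now let $M$ be the isomorphism constructed from it in the proof of Theorem \ref{finite}. On $V(G^1)\oplus V(G^2)$, the complex linear unitary $Z=\kappa M^*\kappa M$ acts as $I\oplus(-I)$. In particular $Z^2=I$. We write $\approx$ for equality up to an error which tends to $0$ in norm as $m\to\infty$, uniformly over the cycle of length $2m$. By (\ref{edges}),
\begin{equation}\label{approx}
s_eM^*c_e\kappa M\approx c_e\kappa.
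\end{equation}
Squaring gives $M^*c_e^2M\approx c_e^2$. The product of the projections $c_e^2$ for the two edges at $v$ is the projection onto $\C\delta_v$. Hence $M\delta_v\approx u_v\delta_v$ for some $u_v\in\T$.

It follows that $Z\delta_v\approx u_v^2\delta_v$. Since $Z^2=I$, we may choose each $u_v$ to be a fourth root of unity. Applying (\ref{approx}) to $\delta_v$ gives $u_vu_w\approx s_e$ for $e=\{v,w\}$. For large $m$ we therefore have $u_vu_w=s_e$ exactly, on every edge of the cycle.

The edges of the cycle split into two perfect matchings, and the product of the $s_e$ over either of them equals $\prod_vu_v$. But one of these two products is $1$ and the other is $-1$. This is a contradiction.
\end{proof}

\end{document}
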